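\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\KK{{\mathbb K}}
\def\g{{\mathfrak g}}
\def\p{{\mathfrak p}}
\def\cU{{\cal U}}
\def\cS{{\cal S}}
\def\cE{{\cal E}}
\def\cO{{\cal O}}
\def\cV{{\cal V}}
\def\SF{{\cal S}_{\rm Fr}}
\def\proof{\noindent{\em Proof: }}
\def\qed{\hfill\rule{5pt}{5pt}\medskip}

\begin{document}

\title{\bf\sf Centre and Scentre of Quantum Superalgebras\\ at Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the centre of the unrestricted specialisation $\cU_q(\g)$, for $\g$ a basic classical Lie superalgebra and $q$ a root of unity of any order, odd or even, apart from a few small ones. The scentre, which contains the centre, is a tensor product of its Frobenius part with an explicit ring of Laurent polynomials. The Frobenius centre and the usual Casimir operators generate the centre for $gl(m|n)$, but not for $osp(2m|2n)$ with $m\geq2$.
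\end{abstract}

\section{Motivations}

At a root of unity, the unrestricted quantum deformation of a simple Lie algebra has central elements of two kinds. The Casimir operators are inherited from generic $q$. Suitable powers of the root vectors and of the Cartan generators generate the Frobenius centre. De Concini, Kac and Procesi \cite{DKP} proved that, for odd orders, the whole centre is the tensor product of these two subalgebras over their intersection. This is a quantum form of a theorem of Veldkamp \cite{Vel}. Even orders were treated by Tanisaki \cite{Tan}, and a uniform statement was recently obtained by Losev, Tsymbaliuk and Vu \cite{LTV}.

Much less is known for superalgebras. Arnaudon and Bauer \cite{AB} computed the centre of $\cU_q(osp(1|2))$ for every order $l>2$. They found that it is best understood inside a larger algebra, the scentre, which contains the Scasimir operator of \cite{Les}. The case of $sl(2|1)$ was studied in \cite{AAB}. In general, the Frobenius centre and its Poisson geometry are known from the work of Angiono \cite{Ang} and of Andruskiewitsch, Angiono and Yakimov \cite{AAY}. Batra and Yamane \cite{BY} described the centre for generic $q$, and also that of the quotient in which the powers of the root vectors vanish. For enveloping superalgebras in positive characteristic, the centre is described up to birational equivalence in \cite{SZR}. We know of no description of the whole centre of $\cU_q(\g)$ in arbitrary rank when $\g$ has isotropic roots. These roots are the real difficulty. Without them one can use the correspondence between $osp(1|2n)$ and $so(2n+1)$ \cite{Zha}. With them the centre is not integrally closed, and the argument of \cite{DKP} no longer suffices.

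Our main result, Theorem \ref{th:main}, describes the scentre for all basic classical types as
$$\cS\;\cong\;\SF\otimes_BA .$$
Here $\SF$ is generated by the Cartan generators and the powers of root vectors. The ring $A$ consists of the Weyl invariant Laurent polynomials that satisfy one congruence for each isotropic root, and $B$ is its Frobenius part. The centre is an explicit graded piece. For $osp(1|2)$ this is the theorem of \cite{AB}.

One would expect, as for Lie algebras, that the Frobenius centre and the Casimir operators generate the centre. Theorem \ref{th:gen} shows that this is true for $gl(m|n)$ and false for $osp(2m|2n)$, $m\geq2$, where new central elements appear.

The use of Poisson derivations and the reduction to codimension one go back to \cite{DKP}. A Cartan twist is used for even orders in \cite{LTV}. The decomposition of section \ref{sect:der} is an algebraic form of Weinstein's splitting \cite{Wei}. As in the Lie case, finitely many small orders are left out for each $\g$; none above $2$ is left out for $osp(1|2n)$. We do not classify the irreducible representations.

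\section{Notations}

The number $q$ is a primitive $l^{\rm th}$ root of unity, with $l>2$. We use an indeterminate $v$, and the local ring $R$ of $\CC[v]$ at $v=q$. Objects defined with $v$ keep their names at $v=q$.

The superalgebra $\g$ is $sl(m|n)$ or $gl(m|n)$ with $m+n\geq3$, $osp(m|2n)$, $D(2,1;a)$ with $a$ rational, $F(4)$ or $G(3)$. Simple Lie algebras are also allowed. We write $Q$ for the free abelian group on the simple roots $\alpha_i$, and $p$ for the parity. The invariant form $(\,,)$ is normalised to be integral on $Q$. As usual, $2\rho$ is the sum of the even positive roots minus the sum of the odd ones.

Let $\Psi$ be the set of isotropic roots, and $\Phi$ the set of non-isotropic roots that are not twice a root. Then $\Phi$ is a reduced root system, with Weyl group $W$ and simple roots $\beta_1,\dots,\beta_s$. At most one $\beta_j$ is odd. For $\beta\in\Phi$ and $\gamma\in Q$, the number $\langle\gamma,\beta^\vee\rangle=2(\gamma,\beta)/(\beta,\beta)$ is an integer, which is even if $\beta$ is odd. We set
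$$\chi(\alpha,\gamma)=(-1)^{p(\alpha)p(\gamma)}v^{(\alpha,\gamma)},\qquad q_\beta=\chi(\beta,\beta),$$
so that
\begin{equation}\label{eq:cartan}
\chi(\beta,\gamma)^2=q_\beta^{\langle\gamma,\beta^\vee\rangle}\qquad(\beta\in\Phi,\ \gamma\in Q).
\end{equation}
We denote by $N_\beta$ the order of $q_\beta$ at $v=q$, and by $Q^*$ the lattice spanned by the $N_\beta\beta$, $\beta\in\Phi$. By (\ref{eq:cartan}), $Q^*$ has the basis $N_j\beta_j$, where $N_j=N_{\beta_j}$, and $\chi(Q^*,Q)\subset\{\pm1\}$ at $v=q$.

We always assume that $q$ is {\em admissible}. This means that, in every system of simple roots of $\g$:
\begin{itemize}
\item a non-isotropic simple root $\alpha$ has $N_\alpha>1$, and $N_\alpha>-\langle\alpha',\alpha^\vee\rangle$ for the other simple roots $\alpha'$;
\item an isotropic simple root $\alpha$ has $q^{2(\alpha,\alpha')}\neq1$ for all simple roots $\alpha'$ not orthogonal to it, and $q^{4(\alpha,\alpha')}\neq1$ for at least one of them.
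\end{itemize}
These conditions say that the braiding $\chi$ has at $v=q$ the same Cartan matrices and Cartan vertices as for generic $v$. Its roots are then $\Phi\cup\Psi$, and its Cartan roots are $\Phi$. When the standard weights $\varepsilon_i,\delta_j$ have square length $\pm1$, every $l>2$ is admissible for $osp(1|2n)$. Only $l=4$ is excluded for $gl(m|n)$, and for $osp(2m|2n)$ with $m\geq2$.

Finally, $\Lambda\supset Q$ is a lattice with a pairing $\Lambda\times Q\to\ZZ$ extending the form. We assume that it contains elements $\lambda_j$ (twice the fundamental weights of $\Phi$) such that
\begin{equation}\label{eq:lattice}
(\lambda_j,\beta_k)=\delta_{jk}\,(\beta_k,\beta_k).
\end{equation}
The lattice spanned by the $\varepsilon_i$ and $\delta_j$ will do for $gl$ and $osp$, and $Q$ itself for the three exceptional superalgebras. This assumption is lifted in section \ref{sect:dec}.

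\section{Definitions}

The algebra $\cU_v(\g)$ is generated over $\CC(v)$ by $E_i$, $F_i$ and the group $\{K_\lambda\}_{\lambda\in\Lambda}$, with
$$K_\lambda E_iK_{-\lambda}=v^{(\lambda,\alpha_i)}E_i,\qquad K_\lambda F_iK_{-\lambda}=v^{-(\lambda,\alpha_i)}F_i,$$
$$E_iF_j-(-1)^{p(\alpha_i)p(\alpha_j)}F_jE_i=\delta_{ij}(K_{\alpha_i}-K_{-\alpha_i}),$$
and all the Serre relations. The latter mean that the $E_i$, and likewise the $F_i$, generate the Nichols algebra of $\chi$. The usual denominators have been absorbed in the $F_i$. Let $\cU_R$ be the $R$-subalgebra with the same generators. The unrestricted specialisation is
$$\cU=\cU_q(\g)=\cU_R/(v-q).$$
It is graded by $Q$, and we refer to this degree as the weight. We write $\pi$ for the Harish-Chandra projection on the Cartan part, with lowering operators on the left. A {\em Casimir operator} is the image in $\cU$ of a central element of $\cU_R$.

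Let $\Omega$ be the group of characters $\omega$ of $Q$ with $\omega^{2l}=1$. It contains $\sigma=(-1)^p$ and all the $q^{(\lambda,\cdot)}$. A weight vector $z\in\cU$ is {\em scentral of type} $\omega\in\Omega$ if
$$zE_i=\omega(\alpha_i)E_iz,\qquad zF_i\in\CC^*F_iz\qquad\mbox{for all }i.$$
If $z\neq0$ has weight $\gamma$, the relation between $E_i$ and $F_i$ forces the second factor to be $\omega(\alpha_i)^{-1}q^{(\alpha_i,\gamma)}$. Let $\cS_\omega$ be the span of the scentral elements of type $\omega$. The {\em scentre} is the graded algebra $\cS=\bigoplus_\omega\cS_\omega$, the sum being formal. The centre of $\cU$ is the part of $\cS_1$ with weights $\gamma$ such that $q^{(\Lambda,\gamma)}=1$. Scasimir operators have type $\sigma$.

The Lusztig isomorphisms provide root vectors $E_\beta$, $F_\beta$ (section \ref{sect:found}). For $\beta\in\Phi_+$, the elements $E_\beta^{N_\beta}$, $F_\beta^{N_\beta}$ and $K_\lambda$ are scentral, of respective types
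\begin{equation}\label{eq:types}
\chi(N_\beta\beta,\cdot),\qquad\sigma^{N_\beta p(\beta)},\qquad q^{(\lambda,\cdot)}.
\end{equation}
They commute up to scalars, and generate the {\em Frobenius scentre} $\SF\subset\cS$. Its central elements form the Frobenius centre.

\section{Functions}\label{sect:fun}

Let $\Gamma=\Lambda\times\Omega$. We write its elements as $g=K_\lambda\omega$, and call $\lambda$ the {\em exponent} and $\omega$ the {\em degree} of $g$. For $\gamma\in Q$ we put
$$\langle g,\gamma\rangle=v^{(\lambda,\gamma)}\omega(\gamma),\qquad\tau_\gamma(g)=\langle g,\gamma\rangle g,\qquad H_\gamma=(-1)^{p(\gamma)}v^{(2\rho,\gamma)}K_{2\gamma}.$$
Each $\beta\in\Phi$ is simple in some system of simple roots, and $2\rho$ depends on the system only modulo $2Q$. So by (\ref{eq:cartan}) the scalar factor in $H_\beta$ is a power of $q_\beta$. In particular $H_\beta^{N_\beta}=K_{2N_\beta\beta}$ at $v=q$.

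We need four subgroups of finite index in $\Gamma$.
\begin{itemize}
\item $X$ consists of the $g$ such that, for every $\beta\in\Phi$, one has $\langle g,\beta\rangle=q_\beta^{n_\beta(g)}$ identically in $v$, for some integer $n_\beta(g)$. It is enough to check this on the $\beta_j$.
\item $G$ consists of the $g$ with $\langle g,Q^*\rangle=1$ at $v=q$.
\item $G_0$ consists of the $g$ with $\langle g,Q\rangle=1$ at $v=q$. The exponent identifies it with $\Lambda$.
\item $X_0=X\cap G_0$.
\end{itemize}
The element $g_j=K_{\lambda_j}\sigma^{p(\beta_j)}$ lies in $X$, and $n_{\beta_k}(g_j)=\delta_{jk}$. More generally, suppose that $\psi\in\Omega$ satisfies $\psi(\beta_j)=q_{\beta_j}^{n_j}$ at $v=q$, and let $\lambda=\sum n_j\lambda_j$. Then $g=K_\lambda\,\psi q^{-(\lambda,\cdot)}$ lies in $X$, has $n_{\beta_j}(g)=n_j$, and satisfies $\langle g,\cdot\rangle=\psi$ at $v=q$. It follows that
\begin{equation}\label{eq:GX}
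G=G_0X,
\end{equation}
and that the integers $n_{\beta_j}$ map $X$ onto $\ZZ^s$ and $X_0$ onto $\bigoplus_jN_j\ZZ$.

The Weyl group acts on $R[X]$ and on $\CC[X]$ by the shifted action
$$s_\beta\cdot g=g\,H_\beta^{-n_\beta(g)}.$$
This action preserves the degree and $\CC[X_0]$. It satisfies $w\cdot H_\gamma=H_{w\gamma}$ and $w\tau_\gamma=\tau_{w\gamma}w$. We now set $v=q$ and define
$$J=\{\varphi\in\CC[X]\;:\;\tau_\alpha\varphi\equiv\varphi\bmod(H_\alpha+1)\ \mbox{ for all }\alpha\in\Psi\},$$
\begin{equation}\label{eq:AB}
B=\CC[X_0]^W\quad\subset\quad A=J^W\quad\subset\quad\tilde A=\CC[X]^W.
\end{equation}
The conditions for $\alpha$ and $-\alpha$ are equivalent, because $\tau_\alpha$ fixes $H_\alpha$. Two elements of $B$ will be used throughout:
$$u=\prod_{\beta\in\Phi}\big(H_\beta^{N_\beta}-1\big),\qquad d=\prod_{\alpha\in\Psi}\big(H_\alpha^{2l}-1\big).$$

\begin{prop}\label{pr:fun}
(i) $B$ is a regular domain, $\tilde A$ is regular and projective over $B$, and $A$ is a reflexive $B$-module containing $d\tilde A$.

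(ii) $\tilde A[1/u]$ is \'etale over $B[1/u]$, and $\CC[X_0][1/u]\otimes_BA=J[1/u]$.

(iii) A prime of height one of $\CC[G_0]$ that contains $u$ contains $H_\beta^{N_\beta}-1$ for exactly one $\beta\in\Phi_+$. It does not contain $d$, and its ramification index over $B$ is $2$.
\end{prop}
\proof
Extend the scalar factor of $H_\gamma$ from $K_{2Q}$ to a character of $X$, and rescale the group elements by it. Then $W$ permutes them. By the theorem on exponential invariants \cite[VI.3.4]{Bou}, $\tilde A$ is a polynomial ring in the orbit sums of the $g_j$, over the group algebra of the $W$-fixed part of $X$. The same argument applies to $B$. Hence $\tilde A$ and $\CC[X]$, which are regular and finite over $B$, are projective over $B$. Now $A$ is the kernel of a $B$-linear map from $\tilde A$ to $\bigoplus_\alpha\CC[X]/(H_\alpha+1)$. The target has projective dimension at most one, so its associated primes have height at most one. Thus $A$ is reflexive. It contains $d\tilde A$ because $H_\alpha+1$ divides $d$.

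The group $X_0$ is the character lattice of a reductive group with simply connected derived group and roots $H_\beta^{N_\beta}$. So the stabiliser in $W$ of a point of the torus is generated by the $s_\beta$ such that $H_\beta^{N_\beta}=1$ at that point \cite{Ste}. In particular $W$ acts freely where $u\neq0$. As $\CC[X]$ is \'etale over $\CC[X_0]$, and $J$ is a $W$-stable $\CC[X_0]$-module, (ii) follows by Galois descent. For (iii), note that $\CC[G_0]$ is \'etale over $\CC[X_0]$, and that no two positive roots in $\Phi\cup\Psi$ are proportional.
\qed

\section{Modifications}

For even $l$ the powers of the root vectors need not be central. We remedy this with a twist.

\begin{prop}
There is an alternating bicharacter $\theta$ of $Q$, with $\theta^{2l}=1$, such that $\chi'=\theta\chi$ is trivial on $Q^*\times Q$ and on $Q\times Q^*$ at $v=q$.
\end{prop}
\proof
Set $v=q$. We first show that $\chi(\gamma,\gamma)^c=1$ whenever $\gamma\in Q$, $c>0$ and $c\gamma\in Q^*$. Write $\gamma=\sum a_j\beta_j$, so that $ca_j\in N_j\ZZ$. If the $a_j$ are integers, (\ref{eq:cartan}) shows that $\chi(\gamma,\gamma)$ is a product of powers of the $q_{\beta_j}^{a_j}$, and we are done.

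Otherwise $Q/\ZZ\Phi$ has torsion. Then $\g$ is $osp(2m|2n)$ with $m\geq2$, $D(2,1;a)$ or $F(4)$, and $Q/\ZZ\Phi$ has order two. So $c$ is even, and $\gamma\in\alpha+\ZZ\Phi$ with $\alpha\in\Psi$. By (\ref{eq:cartan}), $-\chi(\gamma,\gamma)$ is a product of powers of the $q_{\beta_j}$. Since $\chi(\gamma,\gamma)^c=\chi(c\gamma,\gamma)=\pm1$, it suffices to check that the $2$-part of every $N_j$ divides $c$. If $a_j$ is not an integer, twice the $2$-part of $N_j$ divides $c$. For $D(2,1;a)$ this applies to all $j$. In the other two cases the numbers $|(\beta_j,\beta_j)|$ are in the ratios $1:2$ or $1:2:3$, so the $2$-parts of the $N_j$ differ by a factor of at most $2$.

Now choose a basis $\gamma_i$ of $Q$ such that $Q^*$ is spanned by multiples $c_i\gamma_i$, and put $\theta(\gamma_i,\gamma_j)=\chi(\gamma_i,\gamma_j)$ for $i<j$. Then $\chi'(\gamma_i,\gamma_j)$ equals $\chi(\gamma_i,\gamma_j)^2$, $\chi(\gamma_i,\gamma_i)$ or $1$, according as $i<j$, $i=j$ or $i>j$. In each case its $c_i^{\rm th}$ and $c_j^{\rm th}$ powers are $1$.
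\qed

Let $\Omega$ act on $\cU_R$ through the weights, and form the smash product $\cU_R\rtimes\Omega$. Its Cartan part is $R[\Gamma]$, and it is graded by weight and by degree in $\Omega$. Define $t_i,t'_i\in\Omega$ by
$$t_i(\alpha_j)=\theta(\alpha_i,\alpha_j)\ \ (i<j),\qquad t_i(\alpha_j)=1\ \ (i\geq j),\qquad t'_j(\alpha_i)=(-1)^{p(\alpha_i)p(\alpha_j)}t_i(\alpha_j)^{-1}.$$
Put $e_i=E_it_i$, $f_i=F_it'_i$, $k_i=K_{\alpha_i}t_it'_i$ and $k'_i=K_{-\alpha_i}t_it'_i$. Then
$$e_if_j-f_je_i=\delta_{ij}(k_i-k'_i),\qquad\langle k_i,\gamma\rangle=\chi'(\alpha_i,\gamma),\qquad\langle k'_i,\gamma\rangle=\chi'(\gamma,\alpha_i)^{-1}.$$
These are the relations of the quantum double attached to $\chi'$, and $k_i,k'_i\in G$.

Let $V_R$ be the subalgebra generated by the $e_i$, the $f_i$ and $G$. Let $V_v$ be its extension to $\CC(v)$, and $V=V_R/(v-q)$. We have
$$\cU\rtimes\Omega=\bigoplus_{g\in\Gamma/G}gV.$$
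From now on $Z$ denotes the centre of $V$.

\section{Foundations}\label{sect:found}

We rely on two published results. The first is insensitive to twisting the braiding. It is proved with the Cartan part generated freely by the $k_i$ and $k'_i$, and passes at once to $G$.

\begin{prop}[\mbox{\cite[\S\S3--4]{Ang}, \cite[\S\S4--5]{AAY}}]\label{pr:pbw}
The algebra $V_R$ is a Hopf algebra. The Lusztig isomorphisms give root vectors $e_\beta,f_\beta\in V_R$, for $\beta\in\Phi_+\cup\Psi_+$, with $e_\beta f_\beta-f_\beta e_\beta=k_\beta-k'_\beta$. The ordered monomials $\prod f_\beta^{a_\beta}\,g\prod e_\beta^{b_\beta}$, with $g\in G$ and powers at most $1$ for $\beta\in\Psi_+$, form an $R$-basis of $V_R$. In $V$, the elements $x_\beta=e_\beta^{N_\beta}$ and $y_\beta=f_\beta^{N_\beta}$, $\beta\in\Phi_+$, are central, and
$$Z_0=\CC[x_\beta,y_\beta]\otimes\CC[G_0]$$
is a Hopf subalgebra. If $I$ is the ideal of $Z_0$ generated by the $x_\beta$ and $y_\beta$, the positive and negative parts of $\bar V=V/IV$ are Nichols algebras.
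\end{prop}

Thus $V$ is free of finite rank over $Z_0$, with a basis containing $1$. The root vectors $E_\beta$, $F_\beta$ of $\cU$ are obtained from $e_\beta$, $f_\beta$ by dropping their factor in $\Omega$.

In the second result, $\cV$ is either $\bar V$, over $\KK=\CC$, or $V_v$, over an algebraic closure $\KK$ of $\CC(v)$.

\begin{prop}[\mbox{Batra and Yamane \cite[Theorem 10.4]{BY}}]\label{pr:by}
An element $\varphi\in\KK[G]$ is the projection $\pi(z)$ of a central element of weight zero of $\cV$ if and only if
\begin{equation}\label{eq:link}
\tau_{-n\beta}\,\varphi\equiv\varphi\ \bmod\ (H_\beta-q_\beta^n)
\end{equation}
for all $\beta\in\Phi_+\cup\Psi_+$ and all integers $n\geq1$ smaller than the order of $q_\beta$ (possibly infinite).
\end{prop}

The theorem of \cite{BY} requires a finite root system and $q_\beta\neq1$, which hold here. It concerns skew centres, and its conditions (e1)--(e4) are the congruences (\ref{eq:link}) written coefficientwise. To obtain the form above, split $\varphi$ into terms $g\varphi_0$ with $\varphi_0\in\KK[K_{2Q}]$, and apply it to $\varphi_0$ with the character $\langle g,\cdot\rangle^{-1}$. For generic $v$, the group $G$ can equally be replaced by $\Gamma$.

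For $\beta\in\Phi$ and $g\in X$ one has $\tau_{-n\beta}g\equiv s_\beta\cdot g$ modulo $H_\beta-q_\beta^n$. So the conditions attached to $\Phi$ hold on $\KK[X]^W$. For generic $v$ they characterise $\KK[X]^W$, by independence of characters. The conditions attached to $\Psi$ are those that define $J$.

\section{Commutations}

We write an element $z$ of $\cV$ as $\sum_\gamma z_\gamma$, where the left factor of $z_\gamma$ in $\cV^-\otimes\KK[G]\otimes\cV^+$ has weight $-\gamma$. The {\em exponents} of such a tensor are those of the group elements that occur in its middle factor.

\begin{prop}\label{pr:supp}
Let $z\in\cV$ be a weight vector with $ze_i\in\KK^*e_iz$ for all $i$, and let $\Pi$ be the convex hull of the exponents of $z_0$. If $\lambda$ is an exponent of $z_\gamma$, then $\lambda\pm\gamma\in\Pi$.
\end{prop}
\proof
For $Y\in\cV^-$ write $e_iY-Ye_i=r_i(Y)k_i-r'_i(Y)k'_i$. On monomials one checks that $r_ir'_j=\chi'(\alpha_i,\alpha_j)r'_jr_i$, and that $r_i(f_j)=r'_i(f_j)=\delta_{ij}$. For a word $w=i_1\cdots i_n$ of weight $|w|$, let $z(w)$ be the result of applying $r_w=r_{i_1}\cdots r_{i_n}$ to the left factor of $z_{|w|}$. As $\cV^-$ is a Nichols algebra, every exponent of $z_\gamma$ is an exponent of some $z(w)$ with $|w|=\gamma$.

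In the relation between $ze_i$ and $e_iz$, take the component whose left factor has weight $-|w|$, and apply $r_w$. This gives
\begin{equation}\label{eq:cyc}
k_i\,z(wi)-c\,k'_i\,z(iw)=y,
\end{equation}
where $c\neq0$ and every exponent of $y$ is an exponent of $z(w)$.

Fix a real linear form $h$ on $\Lambda$ that does not vanish on $Q\setminus\{0\}$. Let $m(w)$ be the maximum of $h$ on the exponents of $z(w)$, equal to $-\infty$ if $z(w)=0$. Let $s(w)$ be the maximum of $h(|w_2|-|w_1|)$ over the factorisations $w=w_1w_2$. We prove by induction on the length that
\begin{equation}\label{eq:bound}
m(w)+s(w)\leq m(\emptyset).
\end{equation}
Put $a=h(\alpha_i)$ and $\gamma=|wi|$. Then
$$s(wi)=\max\big(s(w)+a,\,-h(\gamma)\big),\qquad s(iw)=\max\big(s(w)-a,\,h(\gamma)\big),$$
and both numbers are at least $|h(\gamma)|$.

Suppose that $h(\gamma)>0$, so that $s(wi)=s(w)+a$. If $wi$ violates (\ref{eq:bound}), then $m(wi)+a>m(w)$. The top terms on the left of (\ref{eq:cyc}) must therefore cancel, which gives $m(iw)=m(wi)+2a$. So $iw$ violates (\ref{eq:bound}) too. After a full rotation of the word, $m$ has increased by $2h(\gamma)$, which is absurd. If $h(\gamma)<0$, then $s(iw)=s(w)-a$, and the same argument applies with the opposite rotation.

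Hence $h(\lambda)+|h(\gamma)|\leq\max_\Pi h$ for a dense set of forms $h$.
\qed

In particular $z\neq0$ implies $z_0\neq0$, so the weight of $z$ is a sum of positive roots. We can exchange the roles of the $e_i$ and the $f_i$. Therefore {\em a non-zero weight vector of $\cV$ that commutes up to non-zero scalars with all the $e_i$ and $f_i$ has weight zero, and its projection is not zero.}

We may thus identify the centre $Z(\bar V)$ with the set of solutions of (\ref{eq:link}), which contains $A$. Once $u$ is inverted, the conditions attached to $\Phi$ are void. The other conditions can be checked on each coset of $X$ separately. So (\ref{eq:GX}) and Proposition \ref{pr:fun}(ii) give
\begin{equation}\label{eq:small}
Z(\bar V)[1/u]=\CC[G_0][1/u]\otimes_BA.
\end{equation}

\begin{prop}\label{pr:ident}
The map $z\omega\mapsto z$, applied to the homogeneous components of $Z$, is a bijection of $Z$ onto $\cS$. It maps $Z_0$ onto $\SF$, and respects right multiplication by elements of weight zero.
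\end{prop}
\proof
A homogeneous element of $Z$ clearly gives a scentral element, whose type determines its degree once the weight is fixed. Conversely, let $z$ be scentral. There is a unique $\omega$ such that $z\omega$ commutes with all the $e_i$. Write $z\omega=\sum gw_g$, with $w_g\in V$ and $g$ running through representatives of $\Gamma/G$. Each term commutes with the $e_i$, and with the $f_i$ up to scalars.

Let $w_g\neq0$. Its initial form for the $I$-adic filtration lies in $\bar V\otimes\CC[x_\beta,y_\beta]$. The coefficients of this form commute up to scalars with the $e_i$ and $f_i$, so they have weight zero. Hence $w_g$ has its weight in $Q^*$, and commutes with $G$. The relation between $e_i$ and $f_i$ then shows that $w_gY=\langle g,\gamma\rangle^{-1}Yw_g$ for every $Y\in V$ of weight $\gamma$. Taking $Y=x_\beta$ gives $g\in G$. So $z\omega$ lies in $V$ and is central. The last assertions are immediate.
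\qed

\section{Derivations}\label{sect:der}

Let $a\in Z_0$ have the lift $\tilde a\in V_R$. The operator $[\tilde a,\cdot]/(v-q)$ induces a derivation $D_a$ of $V$. For $x_\beta$ and $y_\beta$ we use the lifts $e_\beta^{N_\beta}$ and $f_\beta^{N_\beta}$. On $Z$ we write $\{a,b\}=D_ab$.

These derivations preserve $Z_0$. We recall the argument of \cite{AAY}. For $a,b\in Z_0$,
$$\Delta\{a,b\}=\sum\{a_{(1)},b_{(1)}\}\otimes a_{(2)}b_{(2)}+a_{(1)}b_{(1)}\otimes\{a_{(2)},b_{(2)}\}.$$
Let $\kappa$ be the quotient map of $V$ by the augmentation ideal of $Z_0$. The formula shows that $\kappa\{a,b\}$ is primitive in a finite dimensional complex Hopf algebra, hence zero. It then shows that $({\rm id}\otimes\kappa)\Delta\{a,b\}=\{a,b\}\otimes1$. As $V$ is free over $Z_0$, the elements with this property are those of $Z_0$ \cite[3.4.3]{Mon}.

Let $\beta\in\Phi_+$ and $N=N_\beta$. The commutator $[e_\beta^N,f_\beta^N]$ is a sum of terms $f_\beta^n\varphi_ne_\beta^n$ with $0\leq n<N$ and $\varphi_n\in R[G]$, where
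$$\varphi_0=\prod_{n=1}^N(1+q_\beta+\dots+q_\beta^{n-1})\,(q_\beta^{1-n}k_\beta-k'_\beta).$$
The scalar factor has a simple zero at $v=q$. Only the term $n=0$ can contribute to an element of $Z_0$. Hence
\begin{equation}\label{eq:ubeta}
u_\beta:=\{x_\beta,y_\beta\}=(\mbox{a unit of }\CC[G_0])\cdot\big(H_\beta^{N_\beta}-1\big).
\end{equation}
All other brackets among the $x$'s and $y$'s have non-zero weight, so they lie in $I$. For $g\in G_0$ with exponent $\lambda$, the bracket $\{x_\beta,g\}$ is a multiple of $x_\beta g$, which is non-zero when $(\lambda,\beta)\neq0$.

We now invert $u\in\CC[G_0]$, and consider the derivation
$$\cE=\sum_{\beta\in\Phi_+}u_\beta^{-1}\big(y_\beta D_{x_\beta}-x_\beta D_{y_\beta}\big)$$
of $V[1/u]$. Let $\hat V$ and $\hat Z_0$ be the $I$-adic completions of $V[1/u]$ and $Z_0[1/u]$. The algebra $V$ embeds in $\hat V$.

\begin{prop}\label{pr:split}
The kernel of $\cE$ in $\hat V$ is a subalgebra that maps isomorphically onto $\bar V[1/u]$. The inverse isomorphism $\iota$ maps $B$ into $\hat Z_0$, and induces an isomorphism
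$$\hat Z_0\otimes_BA\;\cong\;\hat Z_0\otimes_{Z_0}Z.$$
\end{prop}
\proof
The derivation $\cE$ maps $\hat V$ into $I\hat V$, and fixes $x_\beta$ and $y_\beta$ modulo $I^2$. So it acts on $I^n\hat V/I^{n+1}\hat V$ as multiplication by $n$. Therefore $\hat V$ is the product of the eigenspaces of $\cE$, and the kernel maps isomorphically onto $\hat V/I\hat V$. The same holds for $\hat Z_0$.

Let $\tilde x_\beta,\tilde y_\beta\in\hat Z_0$ be the components of eigenvalue $1$ of $x_\beta,y_\beta$. As $V$ is free over $Z_0$,
$$\hat Z_0=\iota\big(\CC[G_0][1/u]\big)[[\tilde x,\tilde y]],\qquad\hat V=\iota\big(\bar V[1/u]\big)[[\tilde x,\tilde y]].$$
The variables are central, so the centre of $\hat V$ is $\iota(Z(\bar V)[1/u])[[\tilde x,\tilde y]]$. By (\ref{eq:small}) this is $\hat Z_0\otimes_BA$. It is also $\hat Z_0\otimes_{Z_0}Z$, because $\hat Z_0$ is flat over $Z_0$.
\qed

\section{Specialisations}

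So far $\iota(\varphi)$, for $\varphi\in A$, is a formal series with poles along $u=0$. We show that it lies in $V$.

Call $\varphi\in A$ {\em generic} if it is the value at $v=q$ of some $\varphi_v\in R[X]$ that satisfies (\ref{eq:link}) for generic $v$. Every element of $d\tilde A$ is generic: lift $d$ and the orbit sums by their defining formulae.

\begin{prop}\label{pr:gen}
If $\varphi$ is generic, $\iota(\varphi)$ is the image of the central element of $V_v$ with projection $\varphi_v$, which lies in $V_R$.
\end{prop}
\proof
That central element $z$ exists by Proposition \ref{pr:by}. It is unique, hence defined over $\CC(v)$. Let $n\geq0$ be minimal such that $(v-q)^nz\in V_R$, and let $z'$ be the image of $(v-q)^nz$ in $V$. All the $D_a$ kill $z'$. So $\cE z'=0$, and $z'=\iota(\pi(z'))$. If $n>0$, then $\pi(z')=0$ and $z'=0$, against the choice of $n$.
\qed

We view the elements of $Z_0$ as Laurent polynomials on $G_0\cong\Lambda$ with coefficients in $\CC[x_\beta,y_\beta]$. Call such a polynomial {\em monic} if it is non-zero and its coefficients at the vertices of its Newton polytope are constants. Every factor of a monic polynomial is monic. Reduction modulo $I$ does not change the polytope of a monic polynomial. Hence {\em a monic non-unit remains a non-zero non-unit modulo $I$.}

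\begin{prop}\label{pr:lift}
The map $\iota$ sends $A$ into the weight zero part of $Z$, preserving degrees. It sends $B$ into $Z_0$. For $0\neq b\in B$, the element $\iota(b)$ is monic and is killed by all the $D_a$. The ring $Z_0$ is flat over $B$.
\end{prop}
\proof
Let $0\neq b\in B$. Then $\iota(db)$ lies in $V\cap\hat Z_0=Z_0$. The lift of $db$ described above has the same Newton polytope as $db$. By Proposition \ref{pr:supp}, the exponents of the terms of $\iota(db)-db$ lie in this polytope and are not vertices. So $\iota(db)$ is monic. In particular $\iota(d)$ is monic.

Let $\varphi\in A$. Since $\iota(d)\iota(\varphi)=\iota(d\varphi)\in V$, the coordinates of $\iota(\varphi)$ in a $Z_0$-basis of $V$ lie in $Z_0[1/\iota(d)]$, as well as in $\hat Z_0$. Let $P$ be a prime factor of $\iota(d)$. It is monic, so its class modulo $I$ lies in a prime $\p$ of height one of $\CC[G_0]$. This prime contains $d$, hence not $u$. Therefore $\hat Z_0$ maps to the completion of the local ring $\cO=(Z_0)_{\p+I}$. By faithful flatness the coordinates lie in $\cO$. As $P$ is not a unit of $\cO$, it does not occur in their denominators. Thus $\iota(\varphi)\in Z$.

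It follows that $\iota(b)\in Z_0$, and $\iota(b)$ is monic because it divides $\iota(db)$. The statements on weights, degrees and derivations hold for generic elements. They extend upon division by $\iota(d)$, which is not a zero divisor.

We claim that $Z_0$ is integral over the subring generated by $\iota(B)$ and the $x_\beta,y_\beta$. If not, there is a discrete valuation of the fraction field of $Z_0$ that is non-negative on this subring and negative on some element of $G_0$. Its opposite defines a non-zero integral linear form $h$ on $\Lambda$. Choose a $W$-invariant rational scalar product on $\Lambda\otimes\QQ$. Choose $g\in X_0$ whose exponent $\lambda$ is a positive multiple of the vector dual to $h$, and let $b$ be its orbit sum. The polytope of $\iota(b)$ is the convex hull of $W\lambda$, on which $h$ is maximal only at $\lambda$. As $\iota(b)$ is monic, its valuation is $-h(\lambda)<0$. This is a contradiction.

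So $Z_0$ is finite over $\CC[x_\beta,y_\beta]\otimes B$. Both rings are regular domains of the same dimension, so $Z_0$ is flat over this ring, and hence over $B$.
\qed

\section{Decompositions}\label{sect:dec}

For $\varphi\in A$ of degree $\omega^{-1}$, write $\iota(\varphi)=z_\varphi\,\omega^{-1}$. Then $z_\varphi\in\cU$ is scentral, of weight zero and type $\omega$, with $\pi(z_\varphi)=\varphi\omega$. We are now ready for the main result.

\begin{theo}\label{th:main}
Let $q$ be admissible, and let $B\subset A$ be the rings (\ref{eq:AB}). The map $\varphi\mapsto z_\varphi$ is an algebra homomorphism from $A$ to the scentre $\cS$ of $\cU_q(\g)$, which sends $B$ into $\SF$. Multiplication induces a bijection
$$\SF\otimes_BA\;\longrightarrow\;\cS.$$
The centre of $\cU_q(\g)$ is the part of this tensor product that has trivial type and weights $\gamma$ with $q^{(\Lambda,\gamma)}=1$.
\end{theo}
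\proof
By Propositions \ref{pr:ident} and \ref{pr:lift}, we have to show that the map
$$\mu:\ Z_0\otimes_BA\longrightarrow Z$$
is bijective. Its source is a reflexive $Z_0$-module, because $A$ is reflexive and $Z_0$ is flat over $B$. Its target is finite and torsion free over $Z_0$. So it suffices to work at the primes of height one of $Z_0$.

\smallskip
{\em Step 1.} Let $\p$ be a prime of $\CC[G_0]$ that does not contain $u$. By Proposition \ref{pr:split}, $\mu$ is bijective at $\p+I$. In particular it is bijective over the fraction field of $Z_0$. Since $Z$ is integral over $Z_0$, it follows that $\mu$ is bijective at every prime of $Z_0$ over which its source is normal.

\smallskip
{\em Step 2.} Let $\p$ be a prime of height one of $\CC[G_0]$ that contains $u$, and let $\cO=(Z_0)_{\p+I}$. We show that $\cO\otimes_BA$ is normal.

Take $\beta$ as in Proposition \ref{pr:fun}(iii). The maximal ideal of $\cO$ is generated by $u_\beta$ and all the $x$'s and $y$'s. Let $b\in B$ generate the prime $\p\cap B$ locally. Then $b$ is a unit times $u_\beta^2$ in $\CC[G_0]_\p$. Moreover $\iota(b)-b$ lies in $I$ and has weight zero, so it lies in $I^2$. The initial form of $\iota(b)$ in $\cO$ is therefore
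$$c\,u_\beta^2+F(x,y),\qquad c\neq0,$$
with $F$ a quadratic form over the residue field.

By the brackets of section \ref{sect:der}, $D_{x_\beta}$ maps $\cO$ into its maximal ideal. So it induces a derivation of the associated graded ring, linear over the residue field. This derivation sends $u_\beta$ to a non-zero multiple of $x_\beta$, and it kills the initial form of $\iota(b)$. Hence $F\neq0$. The initial form is then not proportional to a square, so $\iota(b)$ has no repeated factor in $\cO$.

As $d\notin\p$, we have $\cO\otimes_BA=\cO\otimes_B\tilde A$. This ring is free over $\cO$, so it satisfies Serre's condition $S_2$. A prime of height one of $\cO$ lies either over $0$ or over $\p\cap B$. In the second case its ramification index is $1$, by what precedes. We are in characteristic zero, so in both cases the map from $B$ to the corresponding local ring is a regular homomorphism. Since $\tilde A$ is regular, $\cO\otimes_B\tilde A$ is regular in codimension one. It is therefore normal, and $\mu$ is bijective at $\p+I$.

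\smallskip
{\em Step 3.} Let $P$ be a prime element of $Z_0$. If $P$ does not divide $\iota(ud)$, the source of $\mu$ is \'etale over $Z_0$ at $(P)$, by Proposition \ref{pr:fun}. So it is normal there, and Step 1 applies. If $P$ divides $\iota(ud)$, it is monic. Its class modulo $I$ then lies in a prime $\p$ of height one of $\CC[G_0]$, so that $(P)\subset\p+I$. By Step 1 or Step 2, $\mu$ is bijective at $\p+I$, and hence at $(P)$.
\qed

A lattice $\Lambda$ that fails (\ref{eq:lattice}) embeds in a lattice $\Lambda'$ that satisfies it: adjoin the $\lambda_j$ freely. The algebra attached to $\Lambda'$ is graded by $\Lambda'/\Lambda$, and $\cU$ is its neutral component. So the scentre of $\cU$ is the neutral component of the tensor product for $\Lambda'$. The theorem thus gives the centre for every lattice.

The statement simplifies when $l$ is odd and $\Phi$ spans $Q\otimes\QQ$. The types (\ref{eq:types}) then have odd order, while the degrees that occur in $A$ have order a power of $2$. In this case the centre is the tensor product over $B$ of the Frobenius centre with $A_1=A\cap\CC[\Lambda]$.

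\section{Relations}

Take $\g=osp(1|2n)$, with $\Lambda=Q$ and short roots of square length $1$. There is no isotropic root, so $A=\tilde A$ and all its elements are generic. The ring $A$ is freely generated by the orbit sums $a_j$ of the $g_j$. These give Casimir operators $C_1,\dots,C_{n-1}$ and, for the odd simple root, a Scasimir operator $S$.

The ring $B$ is freely generated by the orbit sums $b_j$ of the $g_j^{N_j}$. We can write $b_j=P_j(a_1,\dots,a_n)$, where the $P_j$ are generalised Chebychev polynomials. A comparison of highest weights shows that the monomials $\prod a_j^{m_j}$ with $0\leq m_j<N_j$ form a basis of $A$ over $B$. Theorem \ref{th:main} now reads as follows.

\begin{prop}
Let $l>2$, let $N$ be the order of $q^2$ and $l'$ the order of $-q$. The scentre of $\cU_q(osp(1|2n))$ is free over $\SF$, with basis
$$C_1^{m_1}\cdots C_{n-1}^{m_{n-1}}S^{m_n},\qquad0\leq m_j<N\ \ (j<n),\qquad0\leq m_n<l'.$$
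The elements $P_j(C_1,\dots,C_{n-1},S)$ lie in $\SF$, and these $n$ relations generate all the relations of the $C_j$ and $S$ over $\SF$.
\end{prop}

For $n=1$, put $k=K_{\alpha_1}$. Then $\pi(S)=k-q^{-1}k^{-1}$, so $S$ is the Scasimir operator of \cite{Les,AB} up to a factor. By (\ref{eq:types}), the centre has as a basis the monomials
$$F^{al'}k^cE^{bl'}S^m,\qquad0\leq m<l',\qquad(-1)^{al'+m}q^c=1,\qquad q^{(b-a)l'}=1.$$
This recovers the centre found in \cite{AB}, including the element $k^{l/2}S$ for even $l$. The single relation is their Chebychev relation.

\section{Exceptions}

It remains to decide whether $A$ could be replaced by the ring of Casimir operators. In this section $\Lambda$ is spanned by the $\varepsilon_i$ and $\delta_j$, with $(\varepsilon_i,\varepsilon_i)=1=-(\delta_j,\delta_j)$. We write $N$ for the order of $q^2$, and $A_1$, $B_1$ for the parts of trivial degree. If $\varphi\in A_1$ is generic, $z_\varphi$ is a Casimir operator by Proposition \ref{pr:gen}.

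For $gl(m|n)$ and $osp(2m|2n)$, $m\geq2$, put
$$\xi_i=v^{(2\rho,\varepsilon_i)}K_{2\varepsilon_i},\qquad\eta_j=v^{(2\rho,\delta_j)}K_{2\delta_j}.$$
The group $W$ acts on these variables in the usual way. Every isotropic root is conjugate to $\pm\alpha$, where $\alpha=\varepsilon_1-\delta_1$. The hypersurface $H_\alpha=-1$ is $\xi_1=\eta_1$, and $\tau_\alpha$ multiplies $\xi_1$ and $\eta_1$ by $v^2$. So a $W$-invariant Laurent polynomial in $\xi,\eta$ lies in $A$ if and only if its value at $\xi_1=\eta_1=t$ depends on $t$ only through $t^N$. It is generic if this value is independent of $t$.

We need a remark on symmetric polynomials. Substitute $\xi_i=\eta_i=t_i$ for $i\leq r$. Call $\xi'$, $\eta'$ the remaining variables, and let $\Delta'=\prod_{i,j}(\xi'_i-\eta'_j)$. Let $M\geq1$.

\begin{quote}
$(*)$ If $P$ is symmetric in each of its three sets of variables, then $\Delta'P(t^M;\xi';\eta')$ is the image of a polynomial in the sums $\sum\xi_i^c-\sum\eta_j^c$ and $\sum\xi_i^{Mc}$, $c\geq1$.
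\end{quote}

\noindent Indeed, if $P$ does not involve $t$, then $\Delta'P$ is supersymmetric in $\xi',\eta'$. By Stembridge's theorem \cite{Stem} it is a polynomial in the sums $\sum\xi_i'^c-\sum\eta_j'^c$. The general case follows by induction on the degree in $t$, since $\sum t_i^{Mc}=\sum\xi_i^{Mc}-\sum\xi_i'^{Mc}$. Related arguments in positive characteristic appear in \cite{GMZ}.

\begin{theo}\label{th:gen}
Let $l>2$ and $l\neq4$.
\begin{itemize}
\item The centre of $\cU_q(gl(m|n))$ is generated by the Frobenius centre and the Casimir operators.
\item For $m\geq2$ and $n\geq1$, the centre of $\cU_q(osp(2m|2n))$ is not generated by the Frobenius centre and the Casimir operators.
\end{itemize}
\end{theo}
\proof
Take first $gl(m|n)$, and put $\varepsilon=\sum\varepsilon_i$, $\delta=\sum\delta_j$. The types (\ref{eq:types}) take their values among the powers of $q$, and the degrees in $A$ are trivial on $\Phi$. The characters with both properties are the powers of $q^{(\varepsilon,\cdot)}$, and $K_\varepsilon q^{-(\varepsilon,\cdot)}$ is a unit of $B$. So by Theorem \ref{th:main} the centre is generated by the Frobenius centre and the $z_\varphi$ with $\varphi\in A_1$. It remains to show that $A_1$ is spanned over $B_1$ by generic elements.

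The ring $A_1$ is graded by $\Lambda/2\Lambda$. Let $\varphi$ be homogeneous. After multiplication by a power of the unit $K_{\varepsilon-\delta}\in B_1$, it is a Laurent polynomial in $\xi,\eta$, or $K_\varepsilon$ times such a polynomial. Suppose we are in the second case. If $l$ is odd, multiplication by $K_{l\varepsilon}\in B_1$ brings us to the first. If $l$ is even, $\tau_\alpha$ multiplies each monomial of $\varphi$ by an odd power of $q$, which is not $1$. So $\varphi$ vanishes on $\xi_1=\eta_1$, and is generic.

In the first case, we multiply by a power of $\prod\xi_i^N\prod\eta_j^N$ to make $\varphi$ a polynomial. Suppose that $\varphi$ vanishes when $r+1$ pairs of variables are identified; this is no condition for $r=\min(m,n)$. When $r$ pairs are identified, $\varphi$ then takes the form $\Delta'P(t^N;\xi';\eta')$. By $(*)$ we can make this restriction vanish, by subtracting a polynomial in generic elements and elements of $B_1$. Descending induction on $r$ ends with $\varphi=0$.

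\smallskip
Now take $osp(2m|2n)$. Apply $(*)$, with $r=M=1$, to the variables $\xi_i+\xi_i^{-1}$ and $\eta_j+\eta_j^{-1}$. We get a polynomial $h$, symmetric in each of these two sets, whose value at $\xi_1=\eta_1=t$ is
$$\frac{t^N-t^{-N}}{t-t^{-1}}\prod_{i,j\geq2}\big(\xi_i+\xi_i^{-1}-\eta_j-\eta_j^{-1}\big).$$
Then $\varphi=h\prod_i(\xi_i-\xi_i^{-1})$ lies in $A_1$, so $z_\varphi$ is central.

Let $\nu$ be a character of $\CC[\Lambda]$ with $\xi_1=\eta_1=t$ and $\xi_2=q^2$, and otherwise in general position. Let $\nu'=\nu\circ\tau_{-2\varepsilon_2}$. It has $\xi_2=q^{-2}$ and the same values of the other variables. Since $q^4\neq1$,
$$\nu'(\varphi)=-\nu(\varphi)\neq0.$$
On the other hand, $\nu$ and $\nu'$ agree on the central $K_\lambda$, because $2\varepsilon_2\in Q$. So they agree on the projection of the Frobenius centre.

By Proposition \ref{pr:by}, the projection of a Casimir operator lies in $\tilde A$, and its restriction to $\xi_1=\eta_1$ involves only exponents orthogonal to $\alpha$. This projection is the sum of a Laurent polynomial in $\xi,\eta$ and of a spinorial part, whose exponents have odd $\varepsilon$-coordinates and even $\delta$-coordinates. The spinorial part has no exponent orthogonal to $\alpha$, so it vanishes at $\nu$ and $\nu'$. The other part is independent of $t$, and is invariant under the simultaneous inversion of $\xi_1$, $\xi_2$ and $\eta_1$. So it takes the same value at $\nu$ and $\nu'$.

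As $\pi$ is multiplicative on the centre, $z_\varphi$ is not in the subalgebra generated by the Frobenius centre and the Casimir operators.
\qed

The smallest example is $\cU_q(osp(4|2))$. It has a central element with projection
$$(\xi_1-\xi_1^{-1})(\xi_2-\xi_2^{-1})\,\frac{\eta_1^N-\eta_1^{-N}}{\eta_1-\eta_1^{-1}},$$
which cannot be built from Casimir operators and powers of the generators.

\end{document}
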